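\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{crllr}[thrm]{Corollary}
\newtheorem{prpstn}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfntn}[thrm]{Definition}
\newtheorem{rmrk}[thrm]{Remark}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{A characterization of class P using palindromic length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\hrule
\begin{abstract}
We determine which primitive morphic words arise from the class P of Hof, Knill and Simon. For an aperiodic primitive morphic word $\bw$, we show that three conditions are equivalent:
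\begin{itemize}
\item[(I)] $\bw$ has the same factors as a word $h(\tau^\omega(b))$, where the morphisms $h$ and $\tau$ are conjugate to morphisms of class P;
\item[(II)] the same holds with $h$ and $\tau$ sending every letter to a palindrome;
\item[(III)] every factor of $\bw$ of length $n$ is a product of $O(\log n)$ palindromes.
\end{itemize}
When they fail, the number of palindromes required grows faster than any multiple of $\log n$. It can exceed $n^{1-\eps}$ even for a ternary fixed point containing arbitrarily long palindromes.
\medskip
\end{abstract}
\hrule

\section{Introduction}

The {\em palindromic length} of a finite word is the least number of palindromes of which it is the product \cite{FPZ}. For an infinite word $\bw$, we write $\cL(n)$ for the largest palindromic length of a factor of length at most $n$. P.~Ambro\v{z}, O.~Kadlec, Z.~Mas\'akov\'a and E.~Pelantov\'a \cite{AKMP} proved that
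\begin{equation}\label{eq:log}
\cL(n)=O(\log n)
\end{equation}
whenever $\bw$ is fixed by a primitive morphism of {\em class P}. These are the morphisms $a\mapsto pq_a$ in which $p$ and all the $q_a$ are palindromes. Their conjugates form the {\em class} P$'$.

Class P was introduced in 1995 by A.~Hof, O.~Knill and B.~Simon \cite{HKS} as a source of Schr\"odinger operators with singular continuous spectrum. Its fixed points are {\em palindromic}, that is, they contain arbitrarily long palindromes. Hof, Knill and Simon asked whether every palindromic subshift generated by a primitive substitution arises from class P. The answer is positive for periodic words \cite{ABCD}, binary words \cite{Tan}, marked morphisms \cite{LP} and non-degenerate exchanges of three intervals \cite{MPS}. S.~Labb\'e \cite{Lab} showed that one cannot require the given word itself to be fixed by a primitive morphism of class P$'$. T.~Harju, J.~Vesti and L.Q.~Zamboni \cite{HVZ} then allowed two morphisms of class P$'$, one to be iterated and one to be applied afterwards. Using returns to palindromes, they proved that this suffices for every primitive morphic word that is rich or has finite defect. The corresponding statement about sets of factors is called Version~3 of the conjecture in \cite{LP}.

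All of these positive results give sufficient conditions. Here we give a condition that is both necessary and sufficient: the bound \eqref{eq:log} already forces the word to come from class P.

\begin{thrm}\label{T:main}
Let $\bw$ be an aperiodic primitive morphic word. The following are equivalent:
\begin{itemize}
\item[{\em (I)}] $\bw$ has the same factors as $h(\tau^\omega(b))$, for some morphisms $h$, $\tau$ of class {\em P}$'$ and some letter $b$ on which $\tau$ is prolongable;
\item[{\em (II)}] the same holds with morphisms $h$, $\tau$ that send every letter to a palindrome;
\item[{\em (III)}] $\cL(n)=O(\log n)$.
\end{itemize}
If these conditions fail, then $\cL(n)/\log n\to\infty$.
\end{thrm}

Since every uniformly recurrent morphic word is primitive morphic \cite{Du13}, the theorem applies to all aperiodic words of that kind. The morphism $\tau$ is not required to be primitive, and in general it cannot be (Remark~\ref{R:primitive}). Condition (III) is immediate for rich words (Corollary~\ref{C:rich}). It is not automatic for palindromic words: Proposition~\ref{P:example} gives ternary palindromic fixed points for which $\cL(n)$ is nearly linear.

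The new implication is (III) $\Rightarrow$ (II). Its proof rests on a tree. M.~Bucci, A.~De~Luca, A.~Glen and L.Q.~Zamboni \cite{BDGZ} showed that the Rauzy graphs of a recurrent rich word become trees modulo reversal. For other words this fails, but one still obtains a tree by identifying only those positions that are joined by a sequence of palindromes. We use this tree to prove a dichotomy. Either short factorizations are rare at every scale, or there is a single factorization into palindromes that is invariant under change of scale. In the second case that factorization yields $h$ and $\tau$.

Section~2 collects definitions and puts $\bw$ in a symmetric form. Theorem~\ref{T:main} is proved in Section~3, and Section~4 contains consequences and examples.

\section{Preliminaries}

\subsection{Notation and terminology}

Alphabets are finite and morphisms are non-erasing. The reversal of a word $u$ is $\tilde u$, and $F(\bw)$ is the set of factors of the infinite word $\bw$, whose alphabet is $\cA$. We call $z$ a {\em central factor} of $uzu'$ when $|u|=|u'|$. A {\em complete return} to a non-empty word $u$ is a factor in which $u$ occurs exactly twice, as a prefix and as a suffix. If $u$ is a prefix of a uniformly recurrent word $\bw$, we number the complete returns to $u$ in order of first appearance. The sequence in which they occur is the {\em derived word} of $\bw$ at $u$.

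A morphism $\tau$ is {\em prolongable} on $b$ if $b$ is a proper prefix of $\tau(b)$; then $\tau^\omega(b)$ is the limit of the words $\tau^k(b)$. It is {\em primitive} if, for some $k$, every letter occurs in every $\tau^k(a)$. A {\em primitive morphic word} is the image under a morphism of a fixed point of a primitive morphism. Morphisms $\varphi$ and $\psi$ are {\em conjugate} if there is a word $u$ with $\varphi(a)u=u\psi(a)$ for all letters $a$, or with $\psi(a)u=u\varphi(a)$ for all letters $a$.

\subsection{Key results}

We use the following facts, due to Durand, Host and Skau \cite{DHS} and to Durand \cite{Du98}.

\begin{prpstn}\label{P:durand}
Let $\bw$ be an aperiodic primitive morphic word. There is an integer $K$ such that, for every non-empty $u\in F(\bw)$:
\begin{itemize}
\item[$i)$] $u$ occurs in every factor of length $K|u|$ {\em (linear recurrence)};
\item[$ii)$] distinct occurrences of $u$ begin at least $|u|/K$ letters apart;
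\item[$iii)$] there are at most $K$ complete returns to $u$.
\end{itemize}
Moreover, $\bw$ has only finitely many distinct derived words.
\end{prpstn}

Suppose in addition that $\bw$ is palindromic. By uniform recurrence, $F(\bw)$ is then closed under reversal. For a non-empty palindrome $v\in F(\bw)$, let $\cB_v$ be the set of complete returns to $v$, regarded as an alphabet. Reversal induces an involution $b\mapsto\bar b$ of $\cB_v$. For $z=b_1\cdots b_k$ put $\bar z=\bar b_k\cdots\bar b_1$, and call $z$ a {\em pseudopalindrome} if $z=\bar z$.

Each two-sided word with all its factors in $F(\bw)$ is coded by its sequence of complete returns to $v$. These codings form a minimal subshift $Y_v$. A factor $z$ of $Y_v$ codes a factor $\langle z\rangle$ of $\bw$ that begins and ends with $v$. The reversal of $\langle z\rangle$ is $\langle\bar z\rangle$, so $z$ is a pseudopalindrome if and only if $\langle z\rangle$ is a palindrome.

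The next proposition is a symmetric form of the finiteness arguments in \cite{Du98,HZ,HVZ}.

\begin{prpstn}\label{P:model}
Let $\bw$ be an aperiodic, palindromic, primitive morphic word. There exist a palindrome $v$, a primitive morphism $\rho$ on $\cB_v$, a word $\by=\cdots y_{-1}.y_0y_1\cdots$ in $Y_v$ and a constant $C$ such that:
\begin{itemize}
\item[$i)$] $\rho(\by)=\by$, and $\rho(\bar b)=\overline{\rho(b)}$ for every letter $b$;
\item[$ii)$] every occurrence of a pseudopalindrome in $\rho(\by)$ either has length at most $C$, or is obtained from the image of an occurrence of a pseudopalindrome in $\by$ by adding the same number of letters, at most $C$, on each side.
\end{itemize}
\end{prpstn}
\begin{proof}
Up to renaming letters, there are only finitely many triples $(\cB_v,\ \bar{\ }\ ,Y_v)$. Indeed, let $u$ be the prefix of $\bw$ of length $K|v|$, and mark an occurrence of $v$ in $u$. Each complete return to $u$ determines the list of complete returns to $v$ between its two marked occurrences of $v$. By Proposition~\ref{P:durand}, the lengths of these lists and the sizes of the alphabets are bounded independently of $v$. So $Y_v$ is generated by the image of one of finitely many derived words under one of finitely many morphisms.

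By K\"onig's lemma there is an infinite sequence of non-empty palindromic factors, each a proper central factor of the next. Choose two of them, $v$ and a much longer $v'$, with isomorphic triples. Send each complete return to $v'$ to the list of complete returns to $v$ between the centres of its two copies of $v'$. After identifying the two triples, this is a morphism $\rho$ on $\cB_v$ that commutes with the bar and maps $Y_v$ into itself. If $v'$ is long enough, each $\rho(b)$ contains every letter.

Let $\bz\in Y_{v'}$. A pseudopalindrome in $\rho(\bz)$ codes a palindrome of $\bw$. If this palindrome avoids $v'$, its length is bounded. Otherwise its part from the first to the last occurrence of $v'$ is a central factor. That part is coded by a pseudopalindrome in $\bz$, and what remains has bounded length. Thus $ii)$ holds for every word of the subshift. It therefore holds for each power of $\rho$, with a larger constant.

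Finally, consider the map on the factors of $Y_v$ of length two that sends $ab$ to the last letter of $\rho(a)$ followed by the first letter of $\rho(b)$. It has a periodic point, so some power of $\rho$ has a two-sided fixed point $\by\in Y_v$. Replace $\rho$ by that power.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}

Clearly (II) implies (I). If $\bw$ is not palindromic, then $\cL(n)$ grows linearly, and only the implication (I) $\Rightarrow$ (III) needs proof. Its proof in Section~\ref{S:easy} uses none of the tools developed here. So we assume that $\bw$ is palindromic, and fix $v$, $\rho$, $\by$ and $C$ as in Proposition~\ref{P:model}.

Let $\lambda>1$ be the Perron--Frobenius eigenvalue of $\rho$. Choose lengths $0<\ell(b)\le1$ such that the letters of $\rho(b)$ have total length $\lambda\ell(b)$. The positive eigenvector is unique up to scaling, so $\ell(\bar b)=\ell(b)$. Tile $\RR$ by closed intervals labelled $\ldots,y_{-1},y_0,y_1,\ldots$, having these lengths, with $y_0$ starting at $0$. Call this tiling $T_0$, and put $T_n=\lambda^{-n}T_0$. Then $T_{n+1}$ arises from $T_n$ by subdividing each tile labelled $b$ according to $\rho(b)$. The endpoints of tiles are called {\em vertices}. Unless stated otherwise, tiles and vertices are those of $T_0$.

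For $c\in\RR$, let $r_n(c)\in[0,\infty]$ be the supremum of the radii of the intervals centred at $c$ that are unions of tiles of $T_n$ spelling a pseudopalindrome. We put $r_n(c)=0$ if there are none. Proposition~\ref{P:model} gives $r_n\le r_{n+1}\le r_n+C\lambda^{-n}$. Hence $r=\lim r_n$ exists, and for some $\kappa\ge1$,
\begin{equation}\label{eq:r}
r_n(c)\le r(c)\le r_n(c)+\kappa\lambda^{-n},\qquad r(\lambda c)=\lambda r(c).
\end{equation}
Set $m=\kappa+1$.

\begin{dfntn}
An interval $[s,t]$ with midpoint $c$ is {\em palindromic} if $(t-s)/2\le r(c)$. Its {\em margin} is then $r(c)-(t-s)/2$, and it is {\em wide} if the margin is at least $m$. Its {\em reflection} is the map $x\mapsto s+t-x$.

Two reals are {\em linked}, written $s\approx t$, if they are joined by a finite sequence of points in which any two consecutive points bound a palindromic interval. They are {\em strongly linked}, written $s\sim t$, if all these intervals can be taken wide.
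\end{dfntn}

By \eqref{eq:r}, the interval $[s,t]$ is palindromic if and only if, for each $\eps>0$ and all large $n$, its reflection takes every tile of $T_n$ inside $[s+\eps,t-\eps]$ to a tile with the barred label. Also, $[s,t]$ is wide if and only if $[s-m,t+m]$ is palindromic. We record three consequences of these remarks and \eqref{eq:r}.
\begin{itemize}
\item[(P1)] Whether an interval is palindromic depends only on the tiles that meet it. The reflection of a palindromic (resp.\ wide) interval takes palindromic (resp.\ wide) subintervals to palindromic (resp.\ wide) intervals.
\item[(P2)] The reflection of a wide interval takes each tile meeting it to a tile with the barred label.
\item[(P3)] For $\eps>0$ the set $\{c\mid r(c)\ge\eps\}$ is locally finite, since for large $n$ it consists of vertices and midpoints of tiles of $T_n$.
\end{itemize}

The {\em position} of a point at distance $u$ from the left end of a tile labelled $b$ is the pair $(b,u)$. We identify $(b,u)$ with $(\bar b,\ell(b)-u)$, and give all vertices one common position. The position of $x$ determines that of $\lambda x$.

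A {\em marking} is the set of all points whose positions lie in a given finite set, which must include the position of the vertices. Any set with finitely many positions generates a marking. Only finitely many differences of bounded size occur between points of a marking. In particular, the distances between its consecutive points are bounded below, and they are at most $1$.

\begin{lmm}\label{L:marking}
There is a marking $\Lambda$ with $\lambda\Lambda\subseteq\Lambda$ that contains $c$ whenever $r(c)>\kappa$, and contains $c\pm r(c)$ whenever $\kappa<r(c)<\infty$.
\end{lmm}
\begin{proof}
The set of points listed is stable under multiplication by $\lambda$, so it suffices to show that it has finitely many positions. If $r(c)>\kappa$, then $r_0(c)>0$, so $c$ is a vertex or the midpoint of a tile. If moreover $r(c)<\infty$, then $c\pm r_0(c)$ are vertices. The difference $r(c)-r_0(c)$ is at most $\kappa$, and it is determined by the subdivisions of a bounded number of tiles beyond these two vertices. Hence it takes finitely many values.
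\end{proof}

We call such a marking {\em admissible}, and fix one. The markings $\Lambda_j=\lambda^{-j}\Lambda$, $j\ge0$, increase with $j$. Let $\Lambda_\infty$ be their union.

The straightening argument in the next lemma is a continuous version of one used by Saarela \cite{Saa} for palindromic length.

\begin{lmm}\label{L:straight}
If $s<t$ are linked (resp.\ strongly linked), then $[s,t]$ can be cut into finitely many palindromic (resp.\ wide) intervals. Moreover:
\begin{itemize}
\item[$i)$] whether $s\approx t$, or $s\sim t$, depends only on the tiles that meet $[s-m,t+m]$;
\item[$ii)$] if $s\sim t$, there is a sign $e$ such that $s+u\approx t+eu$ for all $|u|\le m$;
\item[$iii)$] $s\approx t$ if and only if $\lambda s\approx\lambda t$;
\item[$iv)$] every marking is a union of $\sim$-classes, and $\Lambda_\infty$ is a union of $\approx$-classes.
\end{itemize}
\end{lmm}
\begin{proof}
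Take a sequence $s=t_0,t_1,\ldots,t_k=t$ of the relevant kind, allowing equal consecutive terms. For fixed $k$, these sequences form a closed set by (P3). So one of them minimizes $\sum|t_{i+1}-t_i|$. Delete its repeated consecutive terms.

If the result is not increasing, it has a turning point. By symmetry we may suppose that $t_{i-1}\le t_{i+1}<t_i$. Replace $t_i$ by the image $t'$ of $t_{i+1}$ under the reflection of $[t_{i-1},t_i]$. The step from $t_{i-1}$ to $t'$ is allowed by (P1). The step from $t'$ to $t_{i+1}$ is allowed because it is concentric with $[t_{i-1},t_i]$. If $t_{i-1}<t_{i+1}$, the sum strictly decreases. If $t_{i-1}=t_{i+1}$, both steps can be deleted instead. In either case minimality is contradicted.

Now $i)$ follows from (P1), $ii)$ from the definition of a wide interval, $iii)$ from \eqref{eq:r}, and the first half of $iv)$ from (P2). For the second half, let $[s,t]$ be palindromic with $s<t$. If its margin is $0$, then $\lambda^ns$ and $\lambda^nt$ lie in $\Lambda$ for large $n$. If its margin is positive, then $\lambda^n[s,t]$ is wide for large $n$, so $\lambda^ns\in\Lambda$ if and only if $\lambda^nt\in\Lambda$.
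\end{proof}

We can now construct the tree. Let $V$ be the marking generated by $\Lambda+\{-m,0,m\}$. Let $G$ be the simple graph whose {\em nodes} are the $\sim$-classes in $V$, two distinct nodes being adjacent if they contain consecutive points of $V$. We identify a set of nodes with the corresponding subset of $V$. A {\em gap} of such a set $U$ is a maximal run of consecutive points of $V$ outside $U$.

\begin{lmm}\label{L:tree}
The graph $G$ is a tree. If $U$ is a non-empty subtree and $H$ is a gap of $U$, then exactly one node $\xi_H$ meeting $H$ is adjacent to $U$. Every subtree that meets both $U$ and $H$ contains $\xi_H$.
\end{lmm}
\begin{proof}
Let $a<a'$ be consecutive points of a node. By Lemma~\ref{L:straight}, the interval $[a,a']$ is wide. (This is the analogue of the prime palstars of \cite{KMP}.) Its reflection preserves $V\cap[a,a']$, so the successor of $a$ in $V$ is strongly linked to the predecessor of $a'$.

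Now read any finite stretch of $V$ from left to right. By what we have just shown, whenever the walk re-enters a node, it uses the edge by which it last left that node. So each new edge leads to a new node, and $G$ has no cycle. It is clearly connected.

The nodes meeting $H$ form a connected set that is disjoint from $U$ and adjacent to it. They lie in one component of $G\setminus U$, and this component is joined to $U$ by a single edge. Its endpoint outside $U$ is $\xi_H$.
\end{proof}

A {\em cluster} is a class of the equivalence relation on $\Lambda$ generated by the palindromic intervals that have both endpoints in $\Lambda$. Each cluster $\Gamma$ lies in a single $\approx$-class, which we denote by $A(\Gamma)$. Let $\widehat\Gamma$ be the set of nodes containing a point at distance at most $m$ from $\Gamma$. Every node belongs to some $\widehat\Gamma$. Finally, put $O=(V-V)\cap[-m,m]$. This is a finite set, and $O=-O$.

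\begin{lmm}\label{L:cluster}
Each $\widehat\Gamma$ is a subtree of $G$. There is an integer $j_0$ such that, for every cluster $\Gamma$ and every point $x$ of $\widehat\Gamma$, the set $x+O$ meets $A(\Gamma)\cap\Lambda_{j_0}$. In particular, the clusters $\Gamma$ for which $\widehat\Gamma$ contains a given node lie in at most $\sharp O$ classes of $\approx$.
\end{lmm}
\begin{proof}
For $s\in\Gamma$, the nodes meeting $[s-m,s+m]$ form a connected set. Let $[s,t]$ be palindromic, with $s,t\in\Gamma$. If $t-s\le2m$, the windows around $s$ and $t$ share the point $s+m$ of $V$. Otherwise $[s+m,t-m]$ is wide, so they meet a common node. Hence $\widehat\Gamma$ is connected.

Let $x$ be a point of $\widehat\Gamma$. Then $x\sim x'$ for some $x'\in V$ with $x'+u\in\Gamma$ and $u\in O$. By Lemma~\ref{L:straight}, one of the points $x\pm u$ lies in $A(\Gamma)$, and hence in $\Lambda_\infty$. The set $V+O$ has finitely many positions, so $(V+O)\cap\Lambda_\infty\subseteq\Lambda_{j_0}$ for some $j_0$. For the last assertion, fix a point $x$ of the given node; then each $A(\Gamma)$ contains a point of $x+O$.
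\end{proof}

Call a family of subsets of $\RR$ {\em thin} if, for every $\eps>0$, there is a constant $C_\eps$ such that each member has at most $\eps|I|+C_\eps$ points in any interval $I$. A single set is thin if the family consisting of that set is thin. A set is {\em syndetic} if it meets every sufficiently long interval. An interval $I$ meets at most $\sharp(U\cap I)+1$ gaps of $U$, and this gives the following principle.
\begin{itemize}
\item[$(*)$] If $U\subseteq V$ is thin, and the part of $Z\subseteq V$ in each gap of $U$ is contained in a member of a fixed thin family, then $U\cup Z$ is thin.
\end{itemize}

\begin{lmm}\label{L:syndetic}
Let $M$ be a marking, and consider the classes into which $\approx$, or $\sim$, divides $M$. Either they form a thin family, or one of them is syndetic.
\end{lmm}
\begin{proof}
Let $\phi(L)$ be the largest number of points of one class in a half-open interval of length $L$. By subadditivity, $\phi(L)/L$ tends to a limit $\delta$. If $\delta=0$, the family is thin. So suppose $\delta>0$.

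Let $\nu$ be the largest integer with the following property: for every $\eps>0$, there are arbitrarily long intervals $J$ in which $\nu$ distinct classes each have at least $(\delta-\eps)|J|$ points. Then $1\le\nu<\infty$. By maximality, we can choose $0<\eps_0<\delta$ and $L_0\ge1$ so that an interval $I$ of length at least $L_0$ has at most $\nu$ {\em heavy} classes, meaning classes with at least $(\delta-\eps_0)|I|$ points in $I$.

Since $\by$ is linearly recurrent, there is a constant $K'$ with the following property. If $L\ge1$ and $I$ is an interval of length $2L$, then every sufficiently long interval $J$ contains at least $|J|/(K'L)$ translates of $I$ that have the same tiles as $I$ up to distance $m$, and that lie at distance at least $L$ from each other and from the ends of $J$.

Choose $0<\eps<\eps_0/(2\nu K')$. Then choose $L\ge L_0$ such that $\phi(L')\le(\delta+\eps)L'$ for all $L'\ge L$. Put $I_k=[kL,(k+1)L)$, and fix $k$. Take a very long interval $J$ and $\nu$ classes that each have at least $(\delta-\eps)|J|$ points in $J$. Consider the translates of $I_k\cup I_{k+1}$ in $J$ described above. Suppose that in each of them, one of the $\nu$ classes fails to be heavy in one of the two halves. Then these classes together have at most
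\[
\nu(\delta+\eps)|J|-\eps_0|J|/K'<\nu(\delta-\eps)|J|
\]
points in $J$, a contradiction.

So in some translate, $\nu$ classes are heavy in both halves. By Lemma~\ref{L:straight}\,$i)$, the same is true of $I_k\cup I_{k+1}$. Hence $I_k$ and $I_{k+1}$ have the same $\nu$ heavy classes. This holds for every $k$, so these classes are syndetic.
\end{proof}

\subsection{(I) implies (III)}\label{S:easy}

This direction extends the bound of \cite{AKMP} to two morphisms, with no primitivity assumption.

Call a word {\em symmetric} if it is a product of two palindromes or, equivalently, if it is conjugate to its reversal. If $\varphi(a)=pq_a$ is of class P, then $p\,\widetilde{\varphi(u)}=\varphi(\tilde u)\,p$ for every word $u$. So $\widetilde{\varphi(u)}$ is conjugate to $\varphi(\tilde u)$, and $\varphi$ preserves symmetric words. Conjugate morphisms take a word to conjugate words, so every morphism of class P$'$ preserves symmetric words as well.

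Let $h$, $\tau$ and $b$ be as in (I), and discard the letters that do not occur in $\tau^\omega(b)$. Every word $h\tau^k(a)$, with $a$ a letter, is then a symmetric factor of $\bw$.

We claim that $|\tau^k(c)|$ grows exponentially for some letter $c$. Call $a$ {\em growing} if $|\tau^k(a)|$ is unbounded. Form a directed multigraph on the growing letters, with one edge $a\to a'$ for each occurrence of $a'$ in $\tau(a)$. Every vertex has an outgoing edge. Take $c$ in a strongly connected component that no edge leaves.

If this component is not a simple cycle, then $c$ occurs twice in some $\tau^j(c)$, and the claim follows. Otherwise $\tau^j(c)=xcy$ for some $j$, where $xy$ is non-empty and has no growing letter. The sequences of words $\tau^{jk}(x)$ and $\tau^{jk}(y)$ are then eventually periodic in $k$. So $\bw$ contains arbitrarily high powers of a non-empty word, contrary to Proposition~\ref{P:durand}\,$ii)$. This proves the claim.

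By linear recurrence, a factor $u$ of length at most $n$ therefore occurs in $h\tau^k(c)$ for some $k=O(\log n)$. Cut $u$ along the blocks $h\tau^{k-1}(a)$, then cut the incomplete blocks at its ends along the blocks $h\tau^{k-2}(a)$, and so on. This writes $u$ as a product of $O(k)$ words, each of which is a letter or has the form $h\tau^i(a)$. Hence $\cL(n)=O(\log n)$.

\subsection{(III) implies (II)}

We distinguish two cases, according to whether or not the $\approx$-classes of $\Lambda$ form a thin family. In the first case we show that $\cL(n)/\log n\to\infty$. In the second we show that (II) holds. This also proves the last assertion of the theorem.

\begin{prpstn}\label{P:thin}
If the sets $A\cap\Lambda$, where $A$ runs over the $\approx$-classes, form a thin family, then $\cL(n)/\log n\to\infty$.
\end{prpstn}
\begin{proof}
Consider walks in $\Lambda$ in which a move within a cluster is free and a move to a neighbouring point of $\Lambda$ costs $1$. For $s\in\Lambda$, let $g(s)$ be the least cost of a walk from $0$ to $s$. Extend $g$ to $\RR$ by linear interpolation. It is Lipschitz, with constant $\Omega$ say, and $g(0)=0$.

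\medskip\noindent{\em Step $1$: $g$ is large on average.}
For a node $\xi$, let $N(\xi)$ be the union of the subtrees $\widehat\Gamma$ that contain $\xi$. By Lemma~\ref{L:cluster}, $N(\xi)$ is contained in the union of at most $\sharp O$ sets of the form $(A\cap\Lambda_{j_0})+O$. By Lemma~\ref{L:straight}\,$iii)$ and the hypothesis, the sets $A\cap\Lambda_{j_0}$ form a thin family. Hence so do the sets $N(\xi)$.

Let $U_0$ be the node of $0$, and let $U_{i+1}$ be the union of the $\widehat\Gamma$ that meet $U_i$. These sets form an increasing sequence of subtrees, and $U_0$ is thin. By Lemma~\ref{L:tree}, the part of $U_{i+1}$ in a gap $H$ of $U_i$ lies in $N(\xi_H)$. So every $U_i$ is thin, by $(*)$ and induction.

If two clusters contain neighbouring points of $\Lambda$, their subtrees share a node. Therefore $\{s\in\Lambda\mid g(s)\le D\}\subseteq U_{D+1}$ for every integer $D\ge0$. It follows that
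\begin{equation}\label{eq:mean}
\frac1L\int_0^Lg(x)\,dx\longrightarrow\infty\qquad(L\to\infty).
\end{equation}

\medskip\noindent{\em Step $2$: one palindrome changes $g$ at few scales.}
Let $[s,t]$ be palindromic, with midpoint $c$ and margin $\mu$. If $\mu\ge m$, its reflection takes the points of $\Lambda$ in a tile containing $s$ to points of $\Lambda$ in the same clusters, by (P2). So $g(s)=g(t)$. If $\mu<m$ and $t-s>2\kappa$, then $c\pm r(c)$ are two points of $\Lambda$ in one cluster. So $|g(s)-g(t)|\le2\Omega\mu$. In all cases $|g(s)-g(t)|\le\Omega(t-s)$.

Apply these estimates to the intervals $\lambda^{-n}[s,t]$, using the last one when $\lambda^{-n}(t-s)\le2\kappa$ and the first two otherwise. Summing two geometric series gives
\begin{equation}\label{eq:sum}
\sum_{n\ge0}\bigl|g(\lambda^{-n}s)-g(\lambda^{-n}t)\bigr|\le\frac{2\Omega(\kappa+m)\lambda}{\lambda-1}.
\end{equation}
The Lipschitz bound alone gives \eqref{eq:sum} for every interval of length at most $1$.

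\medskip\noindent{\em Step $3$: summing over scales.}
Let $0\le x\le\lambda^N$, and let $z$ be the word spelled by the tiles in $[0,x]$. The factor $\langle z\rangle$ has length at most $C_1\lambda^N$, for a constant $C_1$. So it is a product of at most $\cL(C_1\lambda^N)$ palindromes. Each of these either has bounded length or, apart from a bounded number of letters at each end, is coded by a pseudopalindrome in $z$. Hence $[0,x]$ can be cut into $O(\cL(C_1\lambda^N))$ intervals, each palindromic or of length at most $1$. By \eqref{eq:sum},
\[
\sum_{n=0}^Ng(\lambda^{-n}x)\le C_2\,\cL(C_1\lambda^N),
\]
with $C_2$ independent of $x$ and $N$. Averaging over $x\in[0,\lambda^N]$, we obtain
\[
\sum_{j=0}^N\lambda^{-j}\int_0^{\lambda^j}g(x)\,dx\le C_2\,\cL(C_1\lambda^N).
\]
By \eqref{eq:mean}, the left side divided by $N$ tends to infinity. Since $\cL$ is non-decreasing, the proposition follows.
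\end{proof}

In the remaining case, Lemma~\ref{L:syndetic} provides a $\approx$-class $A$ such that $A\cap\Lambda$ is syndetic. We turn it into a factorization that is invariant under scaling. A {\em chain} is a locally finite, syndetic subset of $\RR$ in which any two consecutive points bound a palindromic interval.

\begin{lmm}\label{L:chain}
Let $\Lambda$ be any admissible marking, and let $A$ be a $\approx$-class with $A\cap\Lambda$ syndetic. Then there are an integer $j$ and a chain $\Sigma$ such that $A\cap\Lambda\subseteq\Sigma\subseteq A\cap\Lambda_j$.
\end{lmm}
\begin{proof}
Consider the intervals between consecutive points of $A\cap\Lambda$, each with the tiles that meet it. They fall into finitely many classes under translation. Cut one interval of each class into palindromic intervals, by Lemma~\ref{L:straight}, and translate these cuts to the others. The cut points lie in $A$, hence in $\Lambda_\infty$. They have finitely many positions, so they all lie in some $\Lambda_j$.
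\end{proof}

\begin{prpstn}\label{P:invariant}
Suppose that $A\cap\Lambda$ is syndetic for some $\approx$-class $A$. Then, possibly after enlarging the admissible marking $\Lambda$, there are a chain $\Sigma\subseteq\Lambda$ and an integer $q\ge1$ such that $\lambda^q\Sigma\subseteq\Sigma$ and the midpoint of any two consecutive points of $\Sigma$ lies in $\Lambda$.
\end{prpstn}
\begin{proof}
We first show that $A$ can be chosen so that $\lambda^pA=A$ for some $p\ge1$.

\medskip\noindent{\em Case $1$: $G$ has infinite diameter.}
Call a $\approx$-class {\em thick} if it contains a chain lying in some $\Lambda_j$. There is a thick class by Lemma~\ref{L:chain}, and multiplication by $\lambda$ maps thick classes injectively to thick classes. We claim that there are at most $\sharp O$ of them.

Take finitely many distinct thick classes. After multiplying them all by one power of $\lambda$, each contains a chain lying in $\Lambda$, and hence a syndetic cluster $\Gamma_i$. There is then a number $d$ such that every node of $G$ is within distance $d$ of every $\widehat\Gamma_i$. As $G$ is a tree, the middle node of a geodesic of length $2d+2$ belongs to all the $\widehat\Gamma_i$. The claim follows from Lemma~\ref{L:cluster}.

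Thus multiplication by $\lambda$ permutes a non-empty finite set of thick classes, and a suitable power fixes them all. One of them meets $\Lambda$ in a syndetic set.

\medskip\noindent{\em Case $2$: $G$ has finite diameter.}
If the nodes formed a thin family, then every ball in $G$ would be thin, by Lemma~\ref{L:tree} and $(*)$. But $V$ is not thin. So some node $\xi$ is syndetic, by Lemma~\ref{L:syndetic}.

Fix $x\in\xi$ and a large integer $p$. Choose $x'\in\xi$ nearest to $\lambda^px$; their distance is bounded independently of $p$. A composition of reflections of wide intervals takes $x$ to $x'$. It has the form $x+u\mapsto x'+eu$, where $e=\pm1$. Put
\[
u=\frac{x'-\lambda^px}{\lambda^p-e},\qquad z=x+u,\qquad\mbox{so that}\quad\lambda^pz=x'+eu.
\]
For large $p$, the point $z$ lies in a tile containing $x$. By (P2) and Lemma~\ref{L:straight}\,$ii)$, the points $z$ and $\lambda^pz$ are linked and have the same position. For the same reason, every point of $\xi$ is at distance $|u|$ from a point that is linked to $z$ and has the position of $z$.

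The points $\lambda^kz$, $k\ge0$, have finitely many positions. Enlarge $\Lambda$ by these positions; it remains admissible. The $\approx$-class $A$ of $z$ now satisfies $\lambda^pA=A$, and $A\cap\Lambda$ is syndetic.

\medskip
In both cases, take $\Sigma$ and $j$ from Lemma~\ref{L:chain}, and let $q\ge j$ be a positive multiple of $p$. Then $\lambda^q\Sigma\subseteq A\cap\Lambda\subseteq\Sigma$. Finally, multiply $\Sigma$ by a large power of $\lambda$, so that it lies in $\Lambda$ and its consecutive points are more than $2\kappa$ apart. The midpoints then lie in $\Lambda$ by admissibility.
\end{proof}

\begin{prpstn}\label{P:construct}
If there is a chain as in Proposition~\ref{P:invariant}, then $\bw$ satisfies {\em (II)}.
\end{prpstn}
\begin{proof}
Let $R$ bound the distances between consecutive points of $\Sigma$. A {\em piece} is a pair $(s,c)\in\Sigma\times\Lambda$ with $0<c-s\le\min\{R,r(c)\}$. Two pieces are {\em congruent} if a translation takes one to the other and matches the tiles meeting $[s,2c-s]$. There are finitely many congruence classes. Let $\cS$ be the set of these classes, regarded as an alphabet disjoint from $\cA$.

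For $s\in\Lambda$, let $s_n^-$ and $s_n^+$ be the nearest vertices of $T_n$ to the left and right of $s$ that are at distance at least $\kappa\lambda^{-n}$ from $s$. Let $J_n(s)$ be the word spelled by $T_n$ between $s_n^-$ and $s_n^+$. It is determined by the tiles within distance $m$ of $\lambda^ns$, placed relative to that point. There are finitely many such configurations around points of $\Lambda$, and the configuration around $x$ determines the one around $\lambda x$. So, after replacing $q$ by a multiple, we may assume that
\[
J(s):=J_{kq}(s)\quad\mbox{is independent of $k\ge1$, for every $s\in\Lambda$.}
\]

We may also assume that $(\kappa+2)\lambda^{-q}$ is less than the distance between any two points of $\Lambda$. For a piece $(s,c)$ and $n\ge q$, let $W_n(s,c)$ be the word spelled by $T_n$ between $s_n^+$ and $2c-s_n^+$. By \eqref{eq:r} it is a pseudopalindrome. It has at least two letters and depends only on the congruence class of the piece. If $t=2c-s$ also lies in $\Lambda$, then $2c-s_n^+=t_n^-$, again by \eqref{eq:r}.

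For each $\sigma\in\cS$, choose a representative $(s,c)$. Let $s_0<s_1<\cdots<s_e$ be the points of $\Sigma$ in $[\lambda^qs,\lambda^qc)$; note that $s_0=\lambda^qs$. Put $c_i=(s_i+s_{i+1})/2$ for $i<e$, and $c_e=\lambda^qc$. Each $(s_i,c_i)$ is a piece. Let $\sigma_i$ be its class.

Multiplication by $\lambda^q$ takes $T_{n+q}$ to $T_n$. Reading the left half of the pseudopalindrome $W_{n+q}(\sigma)$ therefore gives, for every positive multiple $n$ of $q$,
\begin{equation}\label{eq:rec}
W_{n+q}(\sigma)=Z\,W_n(\sigma_e)\,\overline Z,\qquad Z=W_n(\sigma_0)J(s_1)W_n(\sigma_1)\cdots W_n(\sigma_{e-1})J(s_e).
\end{equation}
Here $Z$ is empty if $e=0$.

It remains to return to the alphabet $\cA$. For a non-empty factor $z$ of $\by$, obtain $z^\circ$ from $\langle z\rangle$ by deleting $\lceil|v|/2\rceil$ letters at each end, and obtain $z^\bullet$ by deleting $\lfloor|v|/2\rfloor$ letters at each end. Both operations turn the bar into reversal, and $(z_1z_2z_3)^\circ=z_1^\circ z_2^\bullet z_3^\circ$. Define morphisms on $\cS\cup\cA$ by $h(a)=\tau(a)=a$ for $a\in\cA$, and, for $\sigma\in\cS$,
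\[
h(\sigma)=W_q(\sigma)^\circ,\qquad\tau(\sigma)=U\sigma_e\widetilde U,\qquad U=\sigma_0J(s_1)^\bullet\sigma_1\cdots\sigma_{e-1}J(s_e)^\bullet.
\]
Both morphisms send every letter to a non-empty palindrome. By \eqref{eq:rec} and induction,
\[
h\tau^k(\sigma)=W_{(k+1)q}(\sigma)^\circ\qquad(\sigma\in\cS,\ k\ge0).
\]
These words are factors of $\bw$, and their lengths tend to infinity with $k$.

The first letter of each $\tau(\sigma)$ lies in $\cS$, so some power $\tau^j$ is prolongable on some $\sigma\in\cS$. This power also sends letters to palindromes. Every factor of $h((\tau^j)^\omega(\sigma))$ lies in $F(\bw)$. By the uniform recurrence of $\bw$, the two words have the same factors.
\end{proof}

Lemma~\ref{L:syndetic} and Propositions~\ref{P:thin}, \ref{P:invariant} and~\ref{P:construct} show that either (II) holds or $\cL(n)/\log n\to\infty$. Together with Section~\ref{S:easy}, this proves Theorem~\ref{T:main}. \qed

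\section{A few consequences and remarks}

A word is {\em rich} if each of its factors $u$ contains $|u|+1$ distinct palindromes. Equivalently, the longest palindromic suffix of each factor occurs only once in that factor \cite{DJP,BDGZ}. For such words, the theorem gives a new proof of the result of \cite{HVZ} at the level of factors. (That paper also obtains a primitive $\tau$.)

\begin{crllr}\label{C:rich}
Every rich, aperiodic, primitive morphic word satisfies {\em (II)}.
\end{crllr}
\begin{proof}
Let $p$ be the longest palindromic suffix of a non-empty factor $u$. As $p$ occurs only once in $u$, Proposition~\ref{P:durand}\,$i)$ gives $|p|\ge|u|/K$. Removing $p$ and repeating the argument proves (III).
\end{proof}

Since (III) does not mention morphisms, it passes easily to other codings.

\begin{crllr}
Let $\bw$ satisfy the conditions of Theorem~\ref{T:main}. Let $\bw'$ be its image under a sliding block code that takes the same value on each block and on its reversal. If $\bw'$ is aperiodic, then it also satisfies these conditions.
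\end{crllr}
\begin{proof}
The word $\bw'$ is morphic and uniformly recurrent, hence primitive morphic. If the blocks have length $j$, the code takes each palindrome of length at least $j$ to a palindrome. So $\cL_{\bw'}(n)\le j\,\cL_{\bw}(n+j)$.
\end{proof}

The conditions of the theorem can fail by a wide margin for palindromic words. By \cite{Tan}, three letters are the fewest possible for a fixed point with this behaviour.

\begin{prpstn}\label{P:example}
For $k\ge4$, let $z=201\,1^k\,0110\,0^k\,1001\,1^k\,210$, and define
\[
\varphi(0)=0^kz,\qquad\varphi(1)=0^k\tilde z,\qquad\varphi(2)=\varphi(0)\varphi(1).
\]
The morphism $\varphi$ is primitive. Its fixed point $\varphi^\omega(0)$ is aperiodic and palindromic, and for some $c>0$ it satisfies
\[
\cL(n)\ge c\,n^{\theta},\qquad\theta=\frac{\log(2k-6)}{\log(4k+16)}.
\]
\end{prpstn}
\begin{proof}
Each image contains all three letters, so $\varphi$ is primitive. In this proof, the bar reverses a binary word and exchanges $0$ and $1$. An {\em antipalindrome} is a binary word fixed by the bar. Put
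\[
p=0^k\,0101\,1^k,\qquad u=0110\,0^k\,1001\,1^k\,0110,\qquad\psi(0)=pu,\qquad\psi(1)=p\bar u.
\]
Replacing each $2$ by $01$ turns $\varphi(0)$ into $\psi(0)$, and $\varphi(1)$ into $\psi(1)$. Hence $\varphi^{n+1}(0)=\varphi(\psi^n(0))$.

For binary $y$, the bar takes $\psi(y)p$ to $\psi(\bar y)p$, and reversal takes $\varphi(y)0^k$ to $\varphi(\bar y)0^k$. So $\psi^\omega(0)$ has arbitrarily long antipalindromes, and $\varphi^\omega(0)$ is palindromic.

The words $u$ and $\bar u$ begin with different letters. Therefore the longest antipalindrome of $\psi(y)p$ centred on one of its displayed copies of $p$ is $\psi(y')p$, where $y'$ is the longest antipalindrome centred at the corresponding place in $y$. Likewise $z$ and $\tilde z$ begin with different letters, so the longest palindrome of $\varphi(y)0^k$ centred on the corresponding copy of $0^k$ is $\varphi(y')0^k$.

Call a letter of a finite binary word {\em exposed} if no occurrence of an antipalindrome in that word contains it. Every run of $\psi(y)p$ is either {\em long}, of length at least $k+1$, or has length at most $2$. Consecutive long runs are separated either by the word $10$ in the middle of $p$, or by a word of length $3$. Each displayed copy of $u$ or $\bar u$ contains two entire long runs, of length $k+1$. In these two runs there are $2k-6$ letters that have at least two letters of their run on each side. Call them {\em deep}.

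An antipalindrome containing a deep letter reflects one end of a long run onto one end of another long run. The word between these two ends is an antipalindrome. Its middle cannot be a long run or a separator of odd length, so it is centred on a displayed copy of $p$. Consequently, if a letter of $y$ is exposed, then the deep letters in its image are exposed in $\psi(y)$. By induction, $\psi^n(0)$ has at least $(2k-6)^n$ exposed letters.

Now consider the words between consecutive $2$'s in $\varphi(y)$. They are alternately non-palindromes of length $3k+10$, and words among $10\,0^k$, $10\,0^k\,01$, $0^k$, $0^k\,01$. Hence a palindrome containing at least two $2$'s is centred on a displayed copy of $0^k$. So if a letter of $y$ is exposed, no palindrome contains both $2$'s of its image, and every factorization of $\varphi(y)$ into palindromes has a cut between them.

Thus $\varphi^{n+1}(0)$, which has length $(4k+14)(4k+16)^n$, has palindromic length greater than $(2k-6)^n$. This gives the stated bound. It also gives aperiodicity, because $\cL$ is bounded for a periodic palindromic word.
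\end{proof}

\begin{rmrk}\label{R:primitive}
One cannot require $\tau$ to be primitive in Theorem~\ref{T:main}. Let $\tau$ fix the letters $a$, $b$, $c$, $d$, and put
\[
\tau(0)=0\,a\,0\,b\,0\,cd\,0\,dc\,0\,b\,0\,a\,0,\qquad B_n=\tau^n(0).
\]
The word $\bw=\tau^\omega(0)$ is uniformly recurrent and satisfies (II). It is aperiodic, since $B_na$ and $B_nb$ are factors for all $n$.

We claim that in the factor $B_n\,cd\,B_n$, the displayed $c$ lies in no palindrome of length greater than $1$. Such a palindrome would contain either $cQc$, with $Q$ a palindromic suffix of $B_n$, or $cdQdc$, with $Q$ a palindromic prefix of $B_n$. In both cases $Q$ is a prefix and a suffix of $B_n$. In the first case $Q$ begins with $B_jb$, and in the second it ends with $dB_j$, for some $j<n$. But $B_n$ begins with $B_ja$ and ends with $aB_j$. This proves the claim.

Suppose now that (I) held with morphisms $h'$ and $\tau'$, where $\tau'$ is primitive. Class P$'$ is closed under composition \cite{HVZ}. So $F(\bw)$ would be the set of factors of the image of an infinite word under a class P morphism $x\mapsto pq_x$ whose images all have length at least $2$. That image is covered by the palindromes $pq_xp$, whose lengths are at least $2$ and bounded. For large $n$ this contradicts the claim.
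\end{rmrk}

The proof of Proposition~\ref{P:thin} gives no rate of growth, and our arguments do not provide an algorithm for testing the conditions of the theorem.

\medskip
\noindent{\bf Question:} {\it If an aperiodic primitive morphic word fails the conditions of Theorem~\ref{T:main}, must $\cL(n)$ be at least a constant multiple of $(\log n)^2$? Can one decide from the defining morphisms whether these conditions hold?}

\end{document}
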